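# Concavity of the yrast spectrum and exact swallowtails in a periodic one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the yrast energy of the Lieb-Liniger gas on a ring is strictly concave in the angular momentum between consecutive multiples of the atom number. This holds for every atom number and every repulsive interaction. It establishes, at all couplings, the swallowtail that Kanamoto, Carr, and Ueda found numerically [Phys. Rev. A **81**, 023625 (2010)], and it excludes any further stationary yrast branch. We also bound the inertial mass of the quantum soliton from both sides in the thermodynamic limit. The main tool is a trace formula for yrast level spacings in terms of the zeros of a difference of transfer-matrix eigenvalues.

## I. INTRODUCTION

Ring-shaped atomic gases support persistent currents and show hysteresis when stirred [1]. Since the work of Bloch [2], these effects have been discussed in terms of the *yrast* energy $E_L$, the lowest energy at angular momentum $L$. Local minima of $E_L$ in the rotating frame are metastable currents, and the maxima between them are barriers. For $N$ bosons with contact repulsion the spectrum is determined by the Bethe ansatz [3,4], but only implicitly, through $N$ coupled transcendental equations.

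Kanamoto, Carr, and Ueda [5] studied this problem by diagonalization at weak coupling, analytically at infinite coupling, and by numerical solution of the Bethe equations for ten atoms. They found that neighboring states of quantized circulation are joined by a branch of Lieb's type II states. The result is a swallowtail like that of mean-field dark solitons [6]. The soliton interpretation of type II states [7] has since been developed through wave packets [8–10] and simulated position measurements [11].

The negative curvature of $E_L$ underlies this picture. It enters mean-field discussions of metastability and hysteresis [12,13], and it governs the mass and spreading of soliton wave packets [9,10]. In the thermodynamic limit its sign follows from the monotonicity of the effective velocity, shown by Doyon, Yoshimura, and Caux [14]. For large rings, Shamailov and Brand obtained a leading finite-size correction from a quasiparticle picture [9].

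These results do not settle the finite ring, to which the transition of Ref. [5] belongs. There the center-of-mass energy $L^2/N$ has positive curvature, and at weak coupling it almost cancels the internal contribution. We know of no earlier proof that the sum is always negative. This leaves two questions. (1) Does the swallowtail exist for every atom number and coupling? (2) Can strong correlations produce further stationary branches, such as local minima at nonintegral $L/N$?

We answer the first question affirmatively and the second negatively by proving that $E_L$ is strictly concave between consecutive multiples of $N$. We write $E_{L+1}-E_L$ as a sum over the zeros of an entire function, and show that these zeros are real and all move in the same direction as $L$ increases. The idea of locating zeros is modeled on the study of frequency maps in classical finite-gap theory [15].

Section II states the result and identifies the yrast states. Section III derives the trace formula, and Sec. IV proves concavity. Section V treats the rotating gas, Sec. VI treats the thermodynamic limit, and Sec. VII concludes.

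## II. FORMULATION OF THE PROBLEM

### A. The model and the main result

We take $N\ge2$ bosons on a ring of circumference $2\pi$, with $\hbar=1$ and atomic mass $M=1/2$:

$$
\hat H_0=-\sum_{j=1}^N\frac{\partial^2}{\partial\theta_j^2}+2c\sum_{j<l}\delta(\theta_j-\theta_l),\qquad 0<c<\infty. \tag{1}
$$

The coupling of Ref. [5] is $g_{\rm 1D}=2c$. Let $E_L$ be the lowest eigenvalue at angular momentum $L\in\mathbb Z$, and put $D_L=E_{L+1}-E_L$. Galilean invariance and reflection give $E_{L+N}=E_L+2L+N$ and $E_{-L}=E_L$. Hence

$$
D_{L+N}=D_L+2,\qquad D_{N-1-L}=2-D_L, \tag{2}
$$

and it suffices to consider $0\le L\le N$.

**Theorem 1.** *For every $N\ge2$ and $c>0$,*

$$
E_{L+1}-2E_L+E_{L-1}<0\qquad\text{whenever } L\notin N\mathbb Z. \tag{3}
$$

There is no margin uniform in $c$, since first-order perturbation theory gives $-2c/\pi$ for the left-hand side.

### B. Bethe equations and yrast states

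For real quasi-momenta $k_1,\dots,k_N$ define

$$
\phi(x)=\frac1\pi\arctan\frac xc,\qquad K(x)=\phi'(x)=\frac{c}{\pi(c^2+x^2)},\qquad
\zeta(x)=x-\frac N2+\sum_l\phi(x-k_l). \tag{4}
$$

The Bethe equations are

$$
\zeta(k_j)=n_j+j-N-\tfrac12,\qquad n_1\le\dots\le n_N. \tag{5}
$$

We use two known results.

- For any real $n_j$, Eq. (5) has a unique real solution, which depends smoothly on the $n_j$ [16]. Since $\zeta$ is increasing, $k_1<\dots<k_N$.
- The Bethe states with integers $n_1\le\dots\le n_N$ form a complete orthogonal set of eigenstates [17]. They have $L=\sum k_j=\sum n_j$ and $E=\sum k_j^2$.

The Jacobian $\partial n/\partial k$ is the symmetric Gaudin matrix $G$. With $K_{jl}=K(k_j-k_l)$,

$$
(Gu)_j=\zeta'(k_j)u_j-\sum_lK_{jl}u_l=u_j+\sum_lK_{jl}(u_j-u_l). \tag{6}
$$

The positive matrix $K_{jl}/\zeta'(k_j)$ has row sums below one. Its Neumann series shows that all entries of $G^{-1}$ are positive.

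We shall use the following *continuation argument*. Let $f_t$, $0\le t\le1$, be a continuous family in $C^1$ of a compact interval, with $f_0'>0$. Suppose that $f_t'\ge0$ everywhere implies $f_t'>0$ everywhere. Then the set of $t$ with $f_t'>0$ is open and closed, so $f_1'>0$.

The next fact is widely used [5,9]. We prove it for completeness, by a discrete version of the velocity argument of Ref. [14].

**Lemma 1.** *For $0\le L\le N$ the yrast state is nondegenerate and is the type II state*

$$
n^L=(\underbrace{0,\dots,0}_{N-L},\underbrace{1,\dots,1}_{L}). \tag{7}
$$

*Proof.* We have $\partial E/\partial n_j=2v_j$, where $v=G^{-1}k$. We first show that $v_1<\dots<v_N$. Keeping $k$ fixed, replace $K$ by $tK$ in the last form of Eq. (6). Interpolate the resulting $v_j$ by the function $V$ defined through

$$
V(x)+t\sum_lK(x-k_l)[V(x)-v_l]=x.
$$

Then $V(k_j)=v_j$, and

$$
\Big[1+t\sum_lK(x-k_l)\Big]V'(x)=1-t\sum_lK'(x-k_l)[V(x)-V(k_l)]. \tag{8}
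$$

If $V$ is nondecreasing on $[k_1,k_N]$, the right-hand side is at least one there. The continuation argument gives the ordering of $v$.

Now let $n\ne n^L$ be a nondecreasing integer vector with sum $L$, and put $T_m=\sum_{j>m}(n_j-n_j^L)$. If $n_{m+1}\ge1$, then $\sum_{j>m}n_j\ge N-m$. Otherwise $n_1,\dots,n_m\le0$, and $\sum_{j>m}n_j\ge L$. Thus all $T_m\ge0$, and not all vanish. Along the segment from $n^L$ to $n$ the energy has derivative $2\sum_{m=1}^{N-1}T_m(v_{m+1}-v_m)>0$. Completeness finishes the proof. ∎

## III. TRACE FORMULA FOR THE YRAST SPECTRUM

### A. Interlacing of quasi-momenta

Let $k_j^L$ and $\zeta_L$ refer to the state (7), and define $Q_L(x)=\prod_j(x-k_j^L)$.

**Lemma 2.** *For $0\le L\le N-1$,*

$$
k_1^L<k_1^{L+1}<k_2^L<\dots<k_N^L<k_N^{L+1}. \tag{9}
$$

*Proof.* Write $k=k^L$ and $q=k^{L+1}$. Positivity of $\partial k/\partial n=G^{-1}$ gives $k_j<q_j$.

Choose $j\le N-1$ maximizing $\delta=q_j-k_{j+1}$. Since $n_j^{L+1}=n_{j+1}^L$, subtracting the corresponding Bethe equations gives

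$$
-1=\delta+\sum_{l=1}^{N-1}\big[\phi(q_j-q_l)-\phi(k_{j+1}-k_{l+1})\big]+\phi(q_j-q_N)-\phi(k_{j+1}-k_1).
$$

Each bracket is nonnegative by maximality. The last two terms together exceed $-1$, because $|\phi|<1/2$. Hence $\delta<0$. ∎

From now on $k_j$ means $k_j^L$. We expand the neighboring states as

$$
\frac{Q_{L-1}(x)}{Q_L(x)}=1+\sum_j\frac{a_j}{x-k_j},\qquad
\frac{Q_{L+1}(x)}{Q_L(x)}=1-\sum_j\frac{b_j}{x-k_j}, \tag{10}
$$

for $L\ge1$ and $L\le N-1$, respectively. Interlacing implies $a_j>0$ and $b_j>0$. From $\log(Q_{L+1}/Q_L)=-1/x-D_L/(2x^2)+O(x^{-3})$ we find

$$
\sum_jb_j=1,\qquad D_L=1+2\sum_jb_jk_j. \tag{11}
$$

### B. Transfer-matrix eigenvalues

Define

$$
B_L(x)=e^{i\pi x}Q_L(x-ic),\qquad A_L(x)=\frac{B_L(x)}{Q_L(x)},\qquad
\tau_L(x)=A_L(x)+\overline{A_L(\bar x)}. \tag{12}
$$

The function $\tau_L$ is the eigenvalue of the transfer matrix [18], although we need only its definition. For real $x$ we have $B_L=|B_L|e^{i\pi\zeta_L}$, so that $\tau_LQ_L=2|B_L|\cos\pi\zeta_L$. By Eq. (5) the cosine vanishes at every $k_j$. Therefore $\tau_L$ is entire and $B_L(k_j)$ is purely imaginary.

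Differentiating at $k_j$, where $Q_L'$ has sign $(-1)^{N-j}$, gives

$$
\tau_L(k_j)\,Q_L'(k_j)=2\pi i\,B_L(k_j)\,\zeta_L'(k_j),\qquad
\operatorname{sgn}\tau_L(k_j)=(-1)^{n_j^L}. \tag{13}
$$

Our central object is the entire function

$$
\omega_L=\tau_{L+1}-\tau_L,\qquad 0\le L\le N-1.
$$

Uniqueness in Eq. (5) gives $k_j^{N-L}=1-k^L_{N+1-j}$. It follows that $\tau_{N-L}(1-x)=-\tau_L(x)$, and hence

$$
\omega_L(x)=\omega_{N-1-L}(1-x). \tag{14}
$$

Equation (10) yields

$$
A_{L+1}-A_L=\frac{B_L\,w_b}{Q_{L+1}},\qquad A_L-A_{L-1}=\frac{B_L\,w_a}{Q_{L-1}}, \tag{15}
$$

where

$$
w_b(x)=\sum_j\frac{-ic\,b_j}{(x-k_j)(x-k_j-ic)}=\pi\sum_jb_jK(x-k_j)\Big(\frac{c}{x-k_j}-i\Big),
$$

and $w_a$ is defined in the same way. For real $x>k_N$ introduce the positive average

$$
\mu_b(x)=\frac{\sum_jb_jK(x-k_j)/(x-k_j)}{\sum_jb_jK(x-k_j)}, \tag{16}
$$

and likewise $\mu_a$. The first identity in Eq. (15) then gives

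$$
Q_{L+1}\,\omega_L=2|B_Lw_b|\sin\pi\chi_L,\qquad
\chi_L=\zeta_L+\frac1\pi\arctan(c\mu_b). \tag{17}
$$

Here $B_Lw_b\neq0$, and $\chi_L(x)=x+O(1/x)$ as $x\to+\infty$.

The second identity expresses the preceding phase through the *same* quasi-momenta:

$$
\chi_{L-1}=\zeta_L+\frac1\pi\arctan(c\mu_a),\qquad x>k_N. \tag{18}
$$

Indeed, both sides are continuous determinations of $\pi^{-1}\arg[i(A_L-A_{L-1})]$, and both equal $x+o(1)$ at infinity.

### C. Zeros and level spacings

We first show that

$$
\chi_L(k_N^{L+1})=1. \tag{19}
$$

By Eq. (17) this value is an integer. The intervals $[k_l^L,k_l^{L+1}]$ are disjoint and $\int_{\mathbb R}K=1$, so

$$
0<\zeta_L(x)-\zeta_{L+1}(x)=\sum_l\int_{k_l^L}^{k_l^{L+1}}K(x-s)\,ds<1.
$$

Also $\zeta_{L+1}(k_N^{L+1})=1/2$. The integer therefore lies strictly between $1/2$ and $2$, which proves Eq. (19).

For each integer $n\ge2$, let $\sigma_n^L$ be the first point to the right of $k_N^{L+1}$ at which $\chi_L=n$. These points are zeros of $\omega_L$. They increase with $n$ and satisfy $\sigma_n^L=n+O(1/n)$. By Eq. (14), the points $1-\sigma_n^{N-1-L}$ are also zeros, and they lie to the left of $k_1^L$.

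**Theorem 2.** *Let $0\le L\le N-1$. The points just listed are all the zeros of $\omega_L$ in the complex plane, and they are simple. Moreover, $\omega_L<0$ on $[k_1^L,k_N^{L+1}]$, and*

$$
E_{L+1}-E_L=1+\sum_{n=2}^\infty\big(\sigma_n^{N-1-L}-\sigma_n^L\big). \tag{20}
$$

*Proof.* For large complex $x$, Eqs. (11) and (15) give

$$
A_{L+1}-A_L=-\frac{ic\,e^{i\pi x}}{x^2}\Big[1+\frac{D_L-ic(N-1)}x+O(|x|^{-2})\Big].
$$

Consider the circles $|x-\frac12|=R$, with $R$ a large integer. On them $e^{\pi|\operatorname{Im}x|}/|\sin\pi x|$ is bounded uniformly in $R$. Hence

$$
f(x)\equiv\frac{x(x-1)\,\omega_L(x)}{2c\sin\pi x}
=1+\frac{D_L-1-c(N-1)\cot\pi x}{x}+O(R^{-2}). \tag{21}
$$

The winding number of $f$ is zero. Inside the circle, $\omega_L$ thus has as many zeros as $\sin(\pi x)/[x(x-1)]$, namely $2R-2$. The listed zeros with $2\le n\le R$ account for all of them.

In particular, $\omega_L$ has no zero in $[k_1^L,\sigma_2^L)$. Between $k_N^{L+1}$ and $\sigma_2^L$ the phase $\chi_L$ passes from $1$ to $2$ without meeting an integer, so $\omega_L<0$ there by Eq. (17). This proves the statement about the sign.

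Finally, the argument principle and an integration by parts give

$$
\sum_{n=2}^R\big(\sigma_n^L-\sigma_n^{N-1-L}\big)
=\frac1{2\pi i}\oint x\frac{f'}f\,dx=-\frac1{2\pi i}\oint\log f\,dx.
$$

The residues of $\cot(\pi x)/x$ inside the circle add up to $1/(\pi R)$. By Eq. (21) the right-hand side is therefore $1-D_L+O(1/R)$. Letting $R\to\infty$ proves Eq. (20). ∎

Concavity is thus reduced to showing that each $\sigma_n^L$ increases with $L$. By Eqs. (17) and (18), this will follow from $\mu_a>\mu_b$.

## IV. CONCAVITY AT ARBITRARY INTERACTION

Throughout this section $1\le L\le N-1$, and $G$ is the Gaudin matrix of the state $L$.

### A. Sign change at the hole

**Lemma 3.** *For $j\le N-L$ we have $(Ga)_j<0<(Gb)_j$. For $j>N-L$ we have $(Gb)_j<0<(Ga)_j$.*

*Proof.* Evaluate $\tau_{L-1}Q_{L-1}$ at $k_j$ using Eqs. (10) and (12). Since $B_L(k_j)$ is purely imaginary,

$$
\tau_{L-1}(k_j)\,a_jQ_L'(k_j)
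=B_L(k_j)\sum_la_l\Big[\frac1{k_j-k_l-ic}-\frac1{k_j-k_l+ic}\Big]
=2\pi iB_L(k_j)\sum_lK_{jl}a_l.
$$

The same relation holds with $\tau_{L+1}$ and $b$. Dividing by the first identity in Eq. (13) and using Eq. (6), we obtain

$$
(Ga)_j=\zeta_L'(k_j)\,a_j\frac{\omega_{L-1}(k_j)}{\tau_L(k_j)},\qquad
(Gb)_j=-\zeta_L'(k_j)\,b_j\frac{\omega_L(k_j)}{\tau_L(k_j)}. \tag{22}
$$

Both numerators are negative by Theorem 2. The sign of the denominator is given by Eq. (13). ∎

The algebraic relation (22) is a form of the null-vector identity behind the orthogonality of Bethe states in Slavnov's formula [19]. The new ingredient is its sign.

### B. A monotone ratio

The next lemma does not use the Bethe equations.

**Lemma 4.** *Let $k_1<\dots<k_N<x$ and $y_j=x-k_j$. Define positive vectors $u$ and $\tilde u$ by*

$$
(Gu)_j=K(y_j),\qquad (G\tilde u)_j=K(y_j)/y_j.
$$

*Then $r_j=\tilde u_j/u_j$ is strictly increasing in $j$.*

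*Proof.* Forming $(G\tilde u)_j-r_j(Gu)_j$ gives

$$
r_j+\sum_lu_l\frac{K(y_j-y_l)}{K(y_j)}(r_j-r_l)=\frac1{y_j}.
$$

We prove monotonicity for this system with arbitrary positive weights $u_l$. Rescaling $y\to y/c$ and $r\to cr$ sets $c=1$.

Replace $u_l$ by $tu_l$, with $0\le t\le1$. The system is strictly diagonally dominant, so its solution is unique and continuous in $t$. Put

$$
U_l(Y)=tu_l\frac{1+Y^2}{1+(Y-y_l)^2},\qquad W(Y)=1+\sum_lU_l(Y),
$$

and interpolate the solution by

$$
W(Y)\,r(Y)=\frac1Y+\sum_lU_l(Y)\,r_l. \tag{23}
$$

Then $r(y_j)=r_j$, and $r(Y)=1/Y$ at $t=0$. By the continuation argument it suffices to show, for $t>0$, that $r'\le0$ on $[y_N,y_1]$ implies $r'<0$ there.

*Step 1: the derivative.* Fix $Y\in[y_N,y_1]$ and write

$$
d_l=Y-y_l<Y,\qquad F_l=U_l(Y)[r_l-r(Y)].
$$

By assumption, $F_l\ge0$ when $d_l\ge0$, and $F_l\le0$ when $d_l\le0$. Differentiating Eq. (23) gives

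$$
-W(Y)r'(Y)=\frac1{Y^2}+\sum_lF_l\gamma_l,\qquad
\gamma_l=\frac{2(Y-d_l)(d_lY-1)}{(1+d_l^2)(1+Y^2)}. \tag{24}
$$

Negative terms can come only from $\mathcal S=\{m:0<d_m<1/Y\}$. Let

$$
P=\frac1{Y^2}+\sum_{l\notin\mathcal S}F_l\gamma_l>0.
$$

If $\mathcal S$ is empty we are done. Otherwise we show that the negative terms total at most $3P/4$ in magnitude.

*Step 2: an identity for the negative terms.* Fix $m\in\mathcal S$, and abbreviate $d=d_m$ and $y=y_m=Y-d$. Since $d<Y$ and $dY<1$, we have $0<d<1$. Comparing Eq. (23) at $y$ and at $Y$ yields

$$
W(y)[r_m-r(Y)]=\frac d{yY}+\sum_lF_l\Gamma_l, \tag{25}
$$

where, with $h=d_l$,

$$
\Gamma_l=\frac{U_l(y)}{U_l(Y)}-1
=\frac{d\,(Y-h)\,[\,2(hY-1)-d(h+Y)\,]}{(1+Y^2)\,[1+(h-d)^2]}. \tag{26}
$$

There are three cases.

(i) If $0<h<1/Y$, then $\Gamma_l<0$ and $F_l\Gamma_l\le0$.

(ii) If $h\ge1/Y$, then $F_l\ge0$, $\gamma_l\ge0$, and

$$
\Gamma_l\le d\,\gamma_l\,\frac{1+h^2}{1+(h-d)^2}\le d\,(1+d+d^2)\,\gamma_l\le\frac{3d}{2(1-d^2)}\,\gamma_l.
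$$

The second inequality uses $2(h-d)\le1+(h-d)^2$. The third uses $(1-d^2)(1+d+d^2)\le1+d-d^3<3/2$.

(iii) If $h\le0$, then $\gamma_l<0$, $F_l\gamma_l\ge0$, and

$$
\frac{\Gamma_l}{\gamma_l}=d\,\frac{1+h^2}{1+(h-d)^2}\Big[1+\frac{d(Y+h)}{2(1-hY)}\Big]\le\frac{3d}2.
$$

Combining the three cases with Eq. (25), we obtain

$$
0\le W(y)[r_m-r(Y)]\le\frac d{yY}+\frac{3d}{2(1-d^2)}\sum_{l\notin\mathcal S}F_l\gamma_l. \tag{27}
$$

*Step 3: summation.* Put $U_{\mathcal S}=\sum_{l\in\mathcal S}U_l(Y)$. For $h>0$ we have $1+(h-d)^2\le(1+h^2)(1+d^2)$. Therefore

$$
W(y)\ge\sum_{l\in\mathcal S}U_l(y)\ge\frac{U_{\mathcal S}}{(1+Y^2)(1+d^2)},
\qquad\text{so}\qquad
\frac{|\gamma_m|}{W(y)}\le\frac{2y(1-dY)}{U_{\mathcal S}}. \tag{28}
$$

We multiply Eqs. (27) and (28) and use

$$
2dY(1-dY)\le\tfrac12,\qquad 2yd\,(1-dY)=2yd\,(1-d^2-yd)\le\tfrac12(1-d^2)^2.
$$

The result is

$$
F_m|\gamma_m|\le\frac{U_m(Y)}{U_{\mathcal S}}\Big[\frac1{2Y^2}+\frac34\sum_{l\notin\mathcal S}F_l\gamma_l\Big]
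\le\frac{U_m(Y)}{U_{\mathcal S}}\cdot\frac{3P}4.
$$

Summing over $m\in\mathcal S$ in Eq. (24) gives $-Wr'\ge P/4>0$. Thus $r(Y)$ is strictly decreasing at $t=1$. Since $y_1>\dots>y_N$, the lemma follows. ∎

### C. Motion of the zeros

*Proof of Theorem 1.* Fix $x>k_N$. By Lemma 4 we may choose $r_*$ with $r_{N-L}<r_*<r_{N-L+1}$. Since $G$ is symmetric,

$$
\sum_ja_jK(y_j)\Big(\frac1{y_j}-r_*\Big)=\sum_j(Ga)_j\,u_j\,(r_j-r_*). \tag{29}
$$

By Lemmas 3 and 4, every term on the right is positive. With $b$ in place of $a$, every term is negative. Hence $\mu_a(x)>r_*>\mu_b(x)$, and Eqs. (17) and (18) give

$$
\chi_{L-1}(x)>\chi_L(x)\qquad\text{for all }x>k_N^L.
$$

In particular $\chi_{L-1}(\sigma_n^L)>n$, while $\chi_{L-1}(k_N^L)=1$ by Eq. (19). It follows that

$$
\sigma_n^{L-1}<\sigma_n^L\qquad(n\ge2,\ 1\le L\le N-1). \tag{30}
$$

The trace formula (20) now expresses the curvature as a sum of terms of one sign:

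$$
E_{L+1}-2E_L+E_{L-1}
=-\sum_{n=2}^\infty\Big[\big(\sigma_n^L-\sigma_n^{L-1}\big)+\big(\sigma_n^{N-L}-\sigma_n^{N-L-1}\big)\Big]<0. \tag{31}
$$

Equation (2) extends this to all $L\notin N\mathbb Z$. ∎

## V. METASTABLE STATES UNDER ROTATION

In a frame rotating at angular frequency $2\Omega$, the yrast energies are

$$
\mathcal E_L(\Omega)=E_L-2\Omega L+N\Omega^2.
$$

Reference [5] selects stationary states by the condition $\partial\mathcal E_L/\partial L=0$. At finite $N$ we interpret this as asking for local extrema over integer $L$. All of them can now be classified. Define

$$
\Omega_c=\tfrac12(E_1-E_0).
$$

**Corollary.** *For every $N\ge2$ and $c>0$ we have $1/2<\Omega_c<N/2$, and the following hold for every integer $J$.*

*(a) Superflow. No $L\notin N\mathbb Z$ is a local minimum of $\mathcal E_L$ at any $\Omega$. The state $L=JN$ is a strict local minimum exactly when $|\Omega-J|<\Omega_c$.*

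*(b) Soliton branch. The states $JN$ and $(J+1)N$ are both strict local minima exactly in the nonempty window*

$$
J+1-\Omega_c<\Omega<J+\Omega_c. \tag{32}
$$

*In this window they are separated by a single barrier. Its top is at the $L$ satisfying $D_L\le2\Omega\le D_{L-1}$, and two adjacent values tie when equality holds. As $\Omega$ crosses the window, the top descends in unit steps from $(J+1)N-1$ to $JN+1$, staying at each value for an interval of positive length. Outside the window, $\mathcal E_L$ is monotone on $JN\le L\le(J+1)N$.*

*(c) Ground state. The ground state in the rotating frame has $L/N$ equal to an integer nearest to $\Omega$. It is exactly twofold degenerate when $\Omega\in\mathbb Z+\frac12$, and nondegenerate otherwise.*

*Proof.* Theorem 1 and Eq. (2) give $D_0>D_{N-1}=2-D_0$, so $\Omega_c>1/2$. Equation (5) gives $k_N^0<(N-1)/2$, and Eq. (11) then gives $D_0<N$.

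We have $\mathcal E_{L+1}-\mathcal E_L=D_L-2\Omega$. As $L$ runs from $JN$ to $(J+1)N-1$, the spacing $D_L$ decreases strictly from $2(J+\Omega_c)$ to $2(J+1-\Omega_c)$. This proves (a) and (b).

A global minimum is a local one, so it occurs at some $L=JN$, where $\mathcal E_{JN}=E_0+N(J-\Omega)^2$. Together with Lemma 1 this proves (c). ∎

At each end of the window (32), the barrier energy meets that of one of the two superflow branches. This is the swallowtail of Ref. [5].

In the Tonks-Girardeau limit $D_L\to N-2L$, and the half-width of the window tends to $(N-1)/2$. The value $N/2$ in Ref. [5] results from treating $L$ as continuous.

## VI. THERMODYNAMIC LIMIT

In the thermodynamic limit the curvature can also be bounded explicitly. Let $\Lambda$ be the Fermi quasi-momentum, and let $\mathcal K$ be the integral operator with kernel $K(x-y)$ on $[-\Lambda,\Lambda]$. It preserves positivity, and its supremum norm is less than one. Put

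$$
\varrho=(1-\mathcal K)^{-1}1,\qquad s=(1-\mathcal K)^{-1}x.
$$

Thus $\varrho>1$ is even and equals $2\pi$ times the density of quasi-momenta, while $s$ is odd. A hole at $\lambda$ has momentum and energy [4,18]

$$
p=\int_\lambda^\Lambda\varrho\,dx,\qquad\varepsilon=2\int_\lambda^\Lambda s\,dx.
$$

**Proposition.** *For all $c>0$, $\Lambda>0$, and $|\lambda|\le\Lambda$, the inertial mass $M_I=(d^2\varepsilon/dp^2)^{-1}$ satisfies*

$$
\varrho(\lambda)<-\frac{M_I}M<\varrho(\lambda)^2. \tag{33}
$$

*Proof.* With $V=s/\varrho$ we have $d^2\varepsilon/dp^2=-2V'/\varrho$, so we must show $1/\varrho<V'<1$. The function $V$ solves

$$
V(x)+\int_{-\Lambda}^\Lambda K(x-y)\varrho(y)[V(x)-V(y)]\,dy=x.
$$

With a factor $t\in[0,1]$ before the integral, this equation is uniquely solvable by contraction. The argument leading to Eq. (8) therefore applies, and $V$ is strictly increasing. At $t=1$ the bracket in Eq. (8) becomes $1+\mathcal K\varrho=\varrho$, so $\varrho V'>1$. This half is essentially the observation of Ref. [14].

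For the other half, let $R_\pm=(1-\mathcal K)^{-1}K(\,\cdot\mp\Lambda)>0$. Differentiating the equations for $\varrho$ and $s$ and integrating by parts gives the standard identities

$$
\varrho'=\varrho(\Lambda)(R_--R_+),\qquad s'=\varrho-s(\Lambda)(R_++R_-).
$$

Since $V$ is odd and strictly increasing,

$$
\varrho V'=\varrho-\varrho(\Lambda)\big\{[V(\Lambda)-V]R_++[V(\Lambda)+V]R_-\big\}<\varrho. \qquad ∎
$$

The soliton mass is thus negative and larger in magnitude than the atomic mass at every momentum. Both bounds become exact in the Tonks-Girardeau limit.

## VII. CONCLUSIONS

We proved that the yrast spectrum of repulsive bosons on a ring is strictly concave between consecutive states of quantized circulation, with no restriction on atom number or interaction strength. The level spacings obey the trace formula (20), and the curvature is the sum (31), in which every term has the same sign.

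The swallowtail found by Kanamoto, Carr, and Ueda therefore exists for all $N\ge2$ and $c>0$, and it contains all the stationary yrast states. The only local minima have integral angular momentum per atom. Every other yrast state is the top of a unique barrier for some range of rotation frequencies.

Metastability here is an energetic notion, and we have not estimated decay rates under a symmetry-breaking potential. We have also not proved two further numerical observations of Ref. [5]: that $\Omega_c$ increases with $c$, and that it lies below the Bogoliubov value.
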